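\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Maximal Domains for Trail Stability in Trading Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fleiner, Jank\'o, Tamura, and Teytelboym proved that trading networks have trail-stable outcomes if choice functions satisfy full substitutability and irrelevance of rejected contracts. We replace these two assumptions by a strictly weaker one, \emph{forward substitutability}, which allows some complementarities between inputs. The new assumption cannot be weakened. Any firm that violates it can be placed in a supply chain in which all other firms satisfy it and no outcome is trail-stable. We also show that there is no largest domain on which existence is guaranteed: at least three maximal domains contain the classical one. In two-sided markets, we obtain a maximal domain for pairwise stability that strictly contains the pseudo-substitutable preferences.
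\end{abstract}

\section{Introduction}

Inputs are often worth more together than apart. A firm may rank one supplier above each of two others and yet prefer the two as a team. Most of the theory of matching in trading networks excludes such a firm. In this paper, we ask how far its assumptions on preferences can be relaxed before equilibrium outcomes cease to exist.

Our starting point is the model of \citet{FJTT}, which extends the supply chains of \citet{Ostr} to networks with cycles. Outcomes that are immune to all coalitional deviations need not exist in such networks \citep{HK12}. \citet{FJTT} therefore introduced \emph{trail stability}, which rules out sequences of linked bilateral deviations and reduces to pairwise stability in two-sided markets. Their main theorem says that trail-stable outcomes exist under \emph{full substitutability} and \emph{irrelevance of rejected contracts} (IRC). Later work gave another proof \citep{Adac17}, studied computation \citep{FJST}, and related trail stability and chain stability to competitive equilibrium \citep{FJJT,HKNOW}, all under full substitutability. \citet{FJTT} suggest that this assumption is indispensable, citing the maximal domain theorems of \citet{HK12,HK17}. Those theorems, however, concern deviations by arbitrary sets of contracts, and they do not carry over to trail stability.

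We prove three results. First, trail-stable outcomes exist whenever choice functions are \emph{forward substitutable} (Theorem \ref{thm:exist}). Roughly, a firm is forward substitutable if, as offers from its suppliers arrive and its customers drop out, it can keep holding a locally optimal set of contracts without retracting a rejection or an offer. What it holds may depend on the order of events. The condition is checked firm by firm and does not require IRC.

Second, the condition is sharp (Theorem \ref{thm:max}). For every choice function that violates it, we build a supply chain without a trail-stable outcome. Every other firm in the chain either has substitutable preferences or has one fixed forward substitutable preference over four contracts. Hence the forward substitutable choice functions form a maximal domain.

Third, one might hope for a single weakest assumption, that is, a largest domain. There is none (Proposition \ref{prop:nolargest}), because the mirror image of forward substitutability gives a second maximal domain. Nor are these two the only ones. Using Brouwer's theorem, we prove existence on a domain that is contained in neither (Theorem \ref{thm:brouwer}).

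The closest work is by \citet{GJMNO}. They show that pairwise stable outcomes exist in two-sided markets if preferences are \emph{pseudo-substitutable}, meaning that they admit a substitutable sub-preference. They also state that this domain is maximal. Our domain contains theirs, and Example \ref{ex:lock} shows that the inclusion is strict, so their maximality statement does not hold as formulated. Their condition is nevertheless the right one for the proposing side of the market (Proposition \ref{prop:seller}).

We draw on several earlier ideas. The offer process is that of \citet{Adac00}, \citet{Flei03}, \citet{HM}, and \citet{Ostr}. Iterating a correspondence that is monotone in only one direction goes back to \citet{Smit}, and \citet{CKK} use weakly monotone rejection correspondences in two-sided matching with indifferences. We apply this idea to the local optima of an ordinary choice function. Imposing substitutability only along sequences of offers is the idea behind observable substitutability \citep{HKW,BHZ}. That literature deals with setwise blocks and exploits the restriction that two agents sign at most one of the contracts between them, so its results are not comparable to ours. \citet{BHI} and \citet{BBK} relax IRC in two-sided markets while retaining substitutability.

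Section \ref{sec:model} sets out the model and the new condition. Section \ref{sec:exist} contains the existence and maximality theorems, Section \ref{sec:other} turns to other maximal domains, and Section \ref{sec:conc} concludes. Appendix \ref{app:prev} compares our results with earlier ones. The proofs are in Appendix \ref{app:proofs}.

\section{Model}\label{sec:model}

\subsection{Ingredients}

We use the notation of \citet{FJTT}. A \emph{trading network} consists of finite sets $F$ of firms and $X$ of contracts. Each contract $x$ has a seller $s(x)$ and a buyer $b(x)\ne s(x)$. For $Y\subseteq X$, the \emph{upstream} and \emph{downstream} contracts of $f$ in $Y$ are
\[
Y_f^B=\{x\in Y: b(x)=f\},\qquad Y_f^S=\{x\in Y: s(x)=f\},
\]
and $Y_f=Y_f^B\cup Y_f^S$. A subset of $X_f$ is a \emph{menu} for $f$. The choice function $C^f$ picks a subset $C^f(Y)\subseteq Y$ of each menu $Y$. We assume nothing else about $C^f$ unless we say so.

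Firm $f$ is a \emph{terminal buyer} if $X_f^S=\emptyset$ and a \emph{terminal seller} if $X_f^B=\emptyset$. The network is \emph{two-sided} if all firms are terminal, and it is a \emph{supply chain} if it has no directed cycle of contracts.

A strict preference over sets of contracts induces the choice function that picks the best subset of each menu. Sets that we do not display are ranked below $\emptyset$. A terminal agent has the \emph{list} $(x_1,\dots,x_k)$ if its preference is $\{x_1\}\succ\dots\succ\{x_k\}\succ\emptyset$.

\subsection{Solution concept}

An \emph{outcome} is a set $A\subseteq X$. It is \emph{acceptable} if $C^f(A_f)=A_f$ for every $f$. A set $S\subseteq X_f$ is \emph{$(A,f)$-acceptable} if $S\subseteq C^f(A_f\cup S)$. A \emph{trail} is a non-empty sequence $(x_1,\dots,x_M)$ of distinct contracts with $b(x_{m-1})=s(x_m)$ for $1<m\le M$.

\begin{definition}[\citealp{FJTT}]\label{def:trail}
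A trail $(x_1,\dots,x_M)$ of contracts outside $A$ \emph{locally blocks} $A$ if
\begin{enumerate}
\item[(a)] $\{x_1\}$ is $(A,s(x_1))$-acceptable,
\item[(b)] $\{x_{m-1},x_m\}$ is $(A,s(x_m))$-acceptable for $1<m\le M$, and
\item[(c)] $\{x_M\}$ is $(A,b(x_M))$-acceptable.
\end{enumerate}
An acceptable outcome that no trail locally blocks is \emph{trail-stable}.
\end{definition}

In a two-sided network every trail is a single contract, so trail stability is pairwise stability.

\subsection{Assumptions on choice functions}

For $Y,Y'\subseteq X_f$, write $Y\sqsubseteq Y'$ if $Y_f^B\subseteq (Y')_f^B$ and $Y_f^S\supseteq (Y')_f^S$. Moving up in this order, a firm gains suppliers and loses customers. The choice function $C^f$ is \emph{fully substitutable} if
\[
Y\sqsubseteq Y'\quad\Longrightarrow\quad Y\setminus C^f(Y)\ \sqsubseteq\ Y'\setminus C^f(Y').
\]
This is same-side substitutability and cross-side complementarity written in one line. For a terminal agent it is ordinary substitutability. The choice function satisfies \emph{IRC} if $C^f(Y)\subseteq Y'\subseteq Y$ implies $C^f(Y')=C^f(Y)$. Choice functions induced by strict preferences satisfy IRC.

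Along a trail, a firm only ever considers one new contract or one upstream--downstream pair. This suggests the following notion.

\begin{definition}
A set $A\subseteq Y$ is a \emph{local optimum} of $f$ in the menu $Y$ if $C^f(A)=A$ and there is no $(A,f)$-acceptable set $S\subseteq Y\setminus A$ that consists of a single contract, or of one upstream and one downstream contract.
\end{definition}

A local optimum in $Y$ remains one in every smaller menu that contains it. Under IRC, $C^f(Y)$ is a local optimum in $Y$, but there may be others. Our assumption lets the firm make use of them.

\begin{definition}\label{def:forward}
The choice function $C^f$ is \emph{forward substitutable} if every menu $Y$ can be assigned a non-empty family $\Gamma^f(Y)$ of local optima in $Y$ so that, whenever $Y\sqsubseteq Y'$,
\[
\text{for every } A\in\Gamma^f(Y)\text{ there is } A'\in\Gamma^f(Y')\text{ with } Y\setminus A\sqsubseteq Y'\setminus A'.
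\]
It is \emph{backward substitutable} if such families can be assigned so that, whenever $Y\sqsubseteq Y'$,
\[
\text{for every } A'\in\Gamma^f(Y')\text{ there is } A\in\Gamma^f(Y)\text{ with } Y\setminus A\sqsubseteq Y'\setminus A'.
\]
\end{definition}

To test either condition, start from all pairs $(Y,A)$ with $A$ a local optimum in $Y$, and repeatedly delete pairs that violate the requirement. The condition holds exactly when every menu retains a pair.

The two conditions are mirror images. Exchanging the buyer and the seller of every contract preserves local optima and trail stability, and it reverses $\sqsubseteq$. It therefore exchanges forward and backward substitutability.

A \emph{fully substitutable selection} for $f$ is a fully substitutable choice function $\widetilde C$ such that $\widetilde C(Y)$ is a local optimum of $f$ in $Y$ for every $Y$. A firm with such a selection is both forward and backward substitutable: take $\Gamma^f(Y)=\{\widetilde C(Y)\}$. Two classes of firms have one:
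\begin{itemize}
\item firms that satisfy full substitutability and IRC, with $\widetilde C=C^f$;
\item terminal agents with pseudo-substitutable preferences.\footnote{In \citet{GJMNO}, a preference with choice function $\widetilde C$ is a \emph{sub-preference} of one with choice function $C$ if, whenever $\widetilde C(A)=A$, we have $C(A)=A$, and $x\in C(A\cup\{x\})$ implies $x\in\widetilde C(A\cup\{x\})$ for all $x\notin A$. Since $\widetilde C$ satisfies IRC, this says precisely that $\widetilde C(Y)$ is a local optimum for $C$ in every menu $Y$.}
\end{itemize}

\section{Existence and maximality}\label{sec:exist}

\subsection{Existence of trail-stable outcomes}

Our first result contains Theorem 1 of \citet{FJTT} as a special case.

\begin{theorem}\label{thm:exist}
Suppose that all choice functions are forward substitutable, or that all are backward substitutable. Then the network has a trail-stable outcome.
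\end{theorem}

Given the families $\Gamma^f$, the outcome is found by a deferred acceptance process in at most $2|X|+1$ rounds. The next two examples show that the theorem covers firms with strict preferences that have no fully substitutable selection.

\begin{example}[The lock-in buyer]\label{ex:lock}
A terminal buyer has four contracts $p,q,w,y$ and the preference
\[
\{p,q\}\succ\{w,y\}\succ\{w\}\succ\{p,y\}\succ\{q,y\}\succ\{p\}\succ\{q\}\succ\{y\}\succ\emptyset .
\]
Think of $w$ as a star supplier, of $p$ and $q$ as a team that beats the star, and of $y$ as a helper whom the team does not need. The local optima in a menu $Y$ are exactly the following:
\begin{enumerate}
\item[(i)] $Y$ itself, if $Y$ is a proper subset of $\{p,q,y\}$;
\item[(ii)] $\{p,q\}$, if $p,q\in Y$;
\item[(iii)] $Y\cap\{w,y\}$, if $w\in Y$.
\end{enumerate}
Let $\Gamma(Y)$ consist of all of them. An optimum of type (i) rejects nothing. If an optimum is of type (ii) or (iii), then every larger menu has an optimum of the same type, which rejects a superset. So the buyer is forward substitutable.

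On the other hand, the buyer must reject $y$ from $\{p,q,y\}$ and must reject $p$ from $\{p,w,y\}$. The local optima in the full menu are $\{p,q\}$ and $\{w,y\}$, and neither rejects both $p$ and $y$. So the buyer is not backward substitutable. In particular, it has no fully substitutable selection and is not pseudo-substitutable.
\end{example}

We call this agent the \emph{lock-in buyer}. Starting from $\{p,y\}$, it commits to whichever of $q$ and $w$ arrives first.

\begin{example}[An intermediary with complementary inputs]\label{ex:inter}
A firm has upstream contracts $p,q,w$, a downstream contract $z$, and the preference
\[
\{p,q,z\}\succ\{p,q\}\succ\{w\}\succ\{p\}\succ\{q\}\succ\emptyset .
\]
The output $z$ thus requires both $p$ and $q$. The local optima in $Y$ are $Y\setminus\{w\}$ if $p,q\in Y$; $\{w\}$ if $w\in Y$; and $Y\setminus\{z\}$ if neither case applies. If $Y\sqsubseteq Y'$, an optimum of the first or second type can be followed by one of the same type, and an optimum of the third type by any optimum. So the firm is forward substitutable.

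The firm must keep $z$ in the menu $\{p,q,z\}$ and reject $p$ in the menu $\{p,w,z\}$. Both menus lie below $\{p,q,w,z\}$, where no local optimum keeps $z$ and rejects $p$. Hence there is no fully substitutable selection.
\end{example}

\subsection{Maximality}

Our main result is a converse to Theorem \ref{thm:exist}.

\begin{theorem}\label{thm:max}
For an arbitrary choice function $C$, the following are equivalent.
\begin{enumerate}
\item $C$ is forward substitutable.
\item A trail-stable outcome exists in every network in which one firm has choice function $C$ and all other firms are forward substitutable.
\item A trail-stable outcome exists in every supply chain in which one firm has choice function $C$, no two firms share more than one contract, and every other firm is a terminal seller with a list, a terminal buyer with substitutable strict preferences, or a lock-in buyer.
\end{enumerate}
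\end{theorem}

The idea is as follows. If $C$ is not forward substitutable, an adversary who watches the firm's decisions one at a time can change its menu so that it never rests at a local optimum. Trail stability is static, however, and an outcome does not record the order in which decisions were made. We use lock-in buyers to supply such an order, and a substitutable buyer to play the adversary's strategy against it.

A \emph{domain} is a class of choice functions, each given with its division of contracts into upstream and downstream ones, that is closed under renaming contracts. It \emph{guarantees existence} if every network whose choice functions all belong to it has a trail-stable outcome. It is \emph{maximal} if it guarantees existence and no strictly larger domain does. The \emph{classical domain} is defined by full substitutability and IRC. Theorems \ref{thm:exist} and \ref{thm:max} immediately give the following.

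\begin{corollary}\label{cor:max}
The forward substitutable choice functions form a maximal domain. It contains every domain that guarantees existence and includes the classical domain and the lock-in buyer.
\end{corollary}

All the auxiliary firms in Theorem \ref{thm:max} have strict preferences. So forward substitutability is also maximal among choice functions that satisfy IRC, and among those induced by strict preferences.

\subsection{Two-sided markets}

If $C$ belongs to a terminal agent, the networks in part 3 of Theorem \ref{thm:max} are two-sided. If it belongs to a terminal buyer, they are many-to-one markets without contracts, with the sellers as workers.

\begin{corollary}\label{cor:two}
Every many-to-many market with forward substitutable agents has a pairwise stable outcome, and this fails if any further choice function is allowed on either side. In many-to-one markets without contracts, forward substitutability is a maximal domain of employers' choice functions for the existence of pairwise stable matchings.
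\end{corollary}

The two sides are not treated alike. For sellers, who make the offers, the order of events turns out to be irrelevant.

\begin{proposition}\label{prop:seller}
Suppose that the choice function of a terminal seller satisfies IRC. Then it is forward substitutable if and only if it has a fully substitutable selection that satisfies IRC.
\end{proposition}

This is pseudo-substitutability expressed in terms of choice functions. By Example \ref{ex:lock}, the condition on buyers is strictly weaker.

\section{Other maximal domains}\label{sec:other}

By symmetry, the backward substitutable choice functions also form a maximal domain. It includes the \emph{lock-in seller}, the terminal seller with the preference of Example \ref{ex:lock}. This seller is not forward substitutable, so Corollary \ref{cor:max} has the following consequence.

\begin{proposition}\label{prop:nolargest}
The classical domain together with the lock-in buyer guarantees existence, and so does the classical domain together with the lock-in seller. Their union does not. Hence no domain that guarantees existence contains all the others that include the classical domain.
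\end{proposition}

The lock-in seller also shows that the lock-in buyers cannot be omitted from Theorem \ref{thm:max}: it violates forward substitutability, yet it never destroys existence among classical firms.

Our two maximal domains correspond to the two directions in which deferred acceptance can be run. It is natural to conjecture that existence can be guaranteed only if one of the directions works. This is false. Define an \emph{extended lock-in agent} to be a terminal buyer or seller with the preference of Example \ref{ex:lock}, except that the set $\{p,q,w,y\}$ is placed at the top. Its local optima are (i)--(iii) and, in the full menu, the full set. It still must reject $y$ from $\{p,q,y\}$ and $p$ from $\{p,w,y\}$, and it still cannot reject both from the full menu. So the extended lock-in buyer is not backward substitutable, and the extended lock-in seller is not forward substitutable. Nevertheless, they can share a market.

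\begin{theorem}\label{thm:brouwer}
Suppose that every firm either has a fully substitutable selection or is an extended lock-in buyer or seller. Then the network has a trail-stable outcome.
\end{theorem}

The proof assigns continuous arrival times to offers. When the team and the star arrive together, the option of keeping all four contracts lets the agent pass continuously from one commitment to the other.

Up to renaming, there are countably many choice functions. Go through them in turn, adding each one to the domain of Theorem \ref{thm:brouwer} if existence remains guaranteed. Since networks are finite, the result is a maximal domain, and it differs from the previous two.

\begin{corollary}
At least three distinct maximal domains contain the classical domain.
\end{corollary}

\section{Conclusion}\label{sec:conc}

Full substitutability and IRC are more than trail stability needs. Forward substitutability suffices, and no choice function can be added to it. In the sense of maximal domains this is the best possible result, since a single weakest assumption does not exist.

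Our results concern existence only, and the structure found by \citet{FJTT} does not extend to the larger domain. For instance, suppose that a lock-in buyer faces four sellers, each willing to sign its only contract. The trail-stable outcomes are $\{p,q\}$ and $\{w,y\}$, and neither is seller-optimal. We also make no claim about deviations by arbitrary sets of contracts.

Two questions remain open. We have not classified the maximal domains that contain the classical one, and we do not know whether there are finitely many. It would also be useful to have an explicit description of a maximal domain containing the one in Theorem \ref{thm:brouwer}.

\appendix
\section{Relationship to previous work}\label{app:prev}

\begin{center}
\small
\begin{tabular}{p{3.6cm}|p{1.8cm}p{4cm}p{2.1cm}p{2.4cm}}
Paper & Networks & Assumption & Solution & Maximal?\\ \hline\hline
\citet{HK12} & acyclic & full substitutability & stable & yes\\ \hline
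\citet{FJTT} & general & full substitutability, IRC & trail-stable & no (Example \ref{ex:lock})\\ \hline
\citet{GJMNO} & two-sided & pseudo-substitutability & pairwise & no (Example \ref{ex:lock})\\ \hline
This paper & general & forward substitutability & trail-stable & yes\\ \hline
This paper & two-sided & forward substitutability & pairwise & yes
\end{tabular}
\end{center}

\section{Proofs}\label{app:proofs}

We begin with a lemma that translates trail stability into local optimality. We then prove Theorem \ref{thm:exist}, Theorem \ref{thm:max}, Proposition \ref{prop:seller}, and Theorem \ref{thm:brouwer}, in that order.

\subsection{Trail stability and local optima}

Given an outcome $A$, call a trail of contracts outside $A$ \emph{open} if it satisfies (a) and (b) of Definition \ref{def:trail}. A contract is \emph{offered} at $A$ if it belongs to $A$ or is the last contract of an open trail. The next lemma adapts the proof of Theorem 1 in \citet{FJTT}. Once it is stated for local optima, it needs no assumption on choice functions.

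\begin{lemma}\label{lem:menus}
For $O,Z\subseteq X$, let $M_f=O_f^B\cup Z_f^S$.
\begin{enumerate}
\item Suppose that for every $f$ there is $R_f\subseteq M_f$ such that $M_f\setminus R_f$ is a local optimum of $f$ in $M_f$, and that
\begin{equation}\label{eq:fix}
O=X\setminus\bigcup_{f}(R_f\cap X_f^S),\qquad Z=X\setminus\bigcup_f (R_f\cap X_f^B).
\end{equation}
Then $O\cap Z$ is trail-stable.
\item Suppose that $A$ is trail-stable, $O$ is the set of contracts offered at $A$, and $Z=A\cup(X\setminus O)$. Then $A_f$ is a local optimum of $f$ in $M_f$ for every $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $A=O\cap Z$. Since $R_f\cap X_f^S\subseteq Z$, equation \eqref{eq:fix} gives $O\cup Z=X$. It also gives $Z_f^S\setminus R_f=A_f^S$ and $O_f^B\setminus R_f=A_f^B$. Thus $A_f$ is a local optimum in $M_f$, and $A$ is acceptable.

Suppose that $(x_1,\dots,x_M)$ locally blocks $A$. By (a) and the local optimality of $A$ for $s(x_1)$, we have $x_1\notin Z$, so $x_1\in O$. If $x_{m-1}\in O$, then (b) and local optimality for $s(x_m)$ give $x_m\notin Z$, so $x_m\in O$. Hence $x_M\in O$, and (c) contradicts local optimality for $b(x_M)$.

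2. We have $A_f\subseteq M_f$ and $C^f(A_f)=A_f$. If $z\in Z_f^S\setminus A$, then $z$ is not offered, so $\{z\}$ is not $(A,f)$-acceptable. If $x\in O_f^B\setminus A$, then $x$ ends an open trail $T$. As $T$ does not locally block $A$, the set $\{x\}$ is not $(A,f)$-acceptable. Finally, take such an $x$ and such a $z$. Every contract of $T$ is offered, so $z$ is not on $T$. If $\{x,z\}$ were $(A,f)$-acceptable, appending $z$ to $T$ would give an open trail, and $z$ would be offered.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

By symmetry, we may assume that all firms are forward substitutable. Let $O^0=\emptyset$ and $Z^0=X$. In round $t=0,1,\dots$, firm $f$ faces the menu $M_f^t=(O^t)_f^B\cup(Z^t)_f^S$, holds a member of $\Gamma^f(M_f^t)$, and rejects the remaining set $R_f^t$. Define $O^{t+1}$ and $Z^{t+1}$ by the right-hand sides of \eqref{eq:fix}, with $R_f^t$ in place of $R_f$.

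We claim that the firms can choose so that $O^t\subseteq O^{t+1}$ and $Z^t\supseteq Z^{t+1}$ for all $t$. For $t=0$, any choices will do. If the inclusions hold for $t$, then $M_f^t\sqsubseteq M_f^{t+1}$. By Definition \ref{def:forward}, each firm can choose in round $t+1$ so that $R_f^t\sqsubseteq R_f^{t+1}$. This gives the inclusions for $t+1$.

It follows that $(O^{t+1},Z^{t+1})=(O^t,Z^t)$ for some $t\le 2|X|$. Part 1 of Lemma \ref{lem:menus} shows that $O^t\cap Z^t$ is trail-stable.\qed

\subsection{Proof of Theorem \ref{thm:max}}

Statement 1 implies statement 2 by Theorem \ref{thm:exist}. Statement 2 implies statement 3 because the other firms in statement 3 are forward substitutable. Now suppose that $C$ is not forward substitutable. We construct a network as in statement 3 with no trail-stable outcome.

Let $f$ be the firm with choice function $C$, and write $E$, $E^B$, $E^S$ for $X_f$, $X_f^B$, $X_f^S$. For $Y\subseteq E$, put $\widehat Y=(Y\cap E^B)\cup(E^S\setminus Y)$. This map is an involution, and $Y\sqsubseteq Y'$ if and only if $\widehat Y\subseteq\widehat{Y'}$. We encode the local optima of $f$ by the set
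\[
\mathcal L=\bigl\{(\widehat Y,\widehat{Y\setminus A}) : A\text{ is a local optimum of $f$ in }Y\bigr\}.
\]

\subsubsection{The adversary's strategy}

The first step is the usual determinacy argument for a finite game.

\begin{lemma}\label{lem:strategy}
One can assign a set $I(\pi)\subseteq E$ to every sequence $\pi$ of distinct elements of $E$, including the empty sequence, so that
\begin{enumerate}
\item $I(\pi)\subseteq I(\pi')$ whenever $\pi$ is an initial segment of $\pi'$, and
\item $(I(\pi),J(\pi))\notin\mathcal L$, where $J(\pi)$ is the set of entries of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\mathcal W\subseteq\mathcal L$ \emph{closed} if for all $(I,J)\in\mathcal W$ and $I'\supseteq I$ there is $J'\supseteq J$ with $(I',J')\in\mathcal W$. A union of closed sets is closed, so let $\mathcal W$ be the largest closed set. Call a pair $(I,J)$ of subsets of $E$ \emph{doomed} if there is no $J'\supseteq J$ with $(I,J')\in\mathcal W$. A doomed pair remains doomed when $J$ is enlarged.

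The pair $(\emptyset,\emptyset)$ is doomed. Otherwise, by closedness, every subset of $E$ would be the first coordinate of a pair in $\mathcal W$. The local optima encoded by $\mathcal W$ would then form families $\Gamma^f(Y)$ as in Definition \ref{def:forward}, and $C$ would be forward substitutable.

For a doomed pair $(I,J)$, let $\sigma(I,J)$ be an inclusion-maximal set $I^*\supseteq I$ such that $(I^*,J)$ is doomed. We claim that $(I^*,J)\notin\mathcal L$. Indeed, $(I',J)$ is not doomed for any $I'\supsetneq I^*$. So if $(I^*,J)$ belonged to $\mathcal L$, the set $\mathcal W\cup\{(I^*,J)\}$ would be closed. Then $(I^*,J)\in\mathcal W$, which is impossible for a doomed pair.

Assign $\sigma(\emptyset,\emptyset)$ to the empty sequence. If $\pi'$ is $\pi$ followed by one more element, put $I(\pi')=\sigma(I(\pi),J(\pi'))$. By induction $(I(\pi),J(\pi))$ is always doomed, so this is well defined, and both properties hold.
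\end{proof}

\subsubsection{The network}

Besides $f$, the network has a terminal buyer $h$ and two groups of firms.

\medskip\noindent\emph{Trading partners.} For each $x\in E$, add contracts $i_x,k_x,e_x,j_x$, two terminal sellers $a_x,a_x'$, and a terminal buyer $g_x$. Their lists are as follows.
\[
\begin{array}{c|ccc}
 & \text{seller }a_x & \text{buyer }g_x & \text{seller }a'_x\\ \hline
x\in E^B & (i_x,\,x,\,k_x) & (k_x,\,e_x) & (e_x,\,j_x)\\
x\in E^S & (i_x,\,k_x) & (k_x,\,x,\,e_x) & (e_x,\,j_x)
\end{array}
\]
The buyer of $i_x$ and $j_x$ is $h$.

\medskip\noindent\emph{Lock-in buyers.} For each pair $\lambda=(S,x)$ with $S\subseteq E$ and $x\in E\setminus S$, add a lock-in buyer with contracts $p_\lambda,q_\lambda,w_\lambda,y_\lambda$. Add also four terminal sellers with the lists
\[
(c_\lambda,\,q_\lambda),\qquad(d_\lambda,\,w_\lambda),\qquad(y_\lambda,\,\alpha_\lambda),\qquad(p_\lambda,\,\beta_\lambda).
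\]
The buyer of $c_\lambda,d_\lambda,\alpha_\lambda,\beta_\lambda$ is $h$. These firms will put the decisions of $f$ in order.\footnote{Their role is analogous to that of consensus objects in the universal construction of \citet{Herl}.}

\medskip\noindent\emph{The buyer $h$.} Call the contracts $j_x,\alpha_\lambda,\beta_\lambda$ \emph{signals} and the contracts $i_x,c_\lambda,d_\lambda$ \emph{controls}. Fix a linear order $<$ on $E$, and let $N$ be a set of signals. Say that $N$ \emph{selects} $x\in E\setminus S$ at $S$ if
\[
\beta_{(S,x)}\in N\quad\text{and}\quad\alpha_{(S,x')}\in N\text{ for all }x'\in E\setminus S\text{ with }x'>x .
\]
Say that $N$ \emph{supports} a sequence $(x_1,\dots,x_t)$ if it selects $x_m$ at $\{x_1,\dots,x_{m-1}\}$ for every $m\le t$. The empty sequence is always supported. Finally, say that $N$ \emph{disables}
\begin{itemize}
\item $c_{(S,x)}$ if $j_{x'}\in N$ for some $x'\in E\setminus S$ with $x'<x$;
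\item $d_{(S,x)}$ if $j_x\in N$;
\item $i_x$ if $x\in I(\pi)$ for some sequence $\pi$ that $N$ supports.
\end{itemize}
A control that is disabled by $N$ is disabled by every superset of $N$.

Let $N$ be a set of signals and $K$ a set of controls. Call $N\cup K$ \emph{admissible} if $N$ disables no member of $K$. Buyer $h$ ranks admissible sets above all others. Among them it prefers larger $|N|$ and then larger $|K|$, with remaining ties broken arbitrarily. From any menu, $h$ therefore chooses all the signals, together with all the controls that those signals do not disable. Its rejected set grows with the menu, so its preference is substitutable.

All firms other than $f$ are terminal, so the network is a supply chain. No two firms share more than one contract. The network is thus of the kind described in statement 3.

\subsubsection{No outcome is trail-stable}

Suppose that $A$ is trail-stable. We use two facts about the contracts offered at $A$.

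First, an open trail that ends in a contract of a terminal seller consists of that contract alone. Hence a contract on a seller's list is offered if and only if no earlier contract on that list is in $A$. In particular, all controls and all of the contracts $e_x,p_\lambda,y_\lambda$ are offered.

Second, by part 2 of Lemma \ref{lem:menus}, each terminal buyer holds a local optimum among its offered contracts. So $g_x$ holds the first offered contract on its list. Likewise, $h$ holds the set $N$ of all offered signals, and a control lies outside $A$ if and only if $N$ disables it.

Put
\[
I=\{x\in E: i_x\notin A\},\qquad J=\{x\in E: j_x\in N\}.
\]

\medskip\noindent\emph{Claim 1: $(I,J)\in\mathcal L$.} We have $x\in J$ if and only if $e_x\notin A$, that is, if and only if some contract before $e_x$ on the list of $g_x$ is offered.

Let $x\in E^B$. Then $x$ is offered if and only if $x\in I$. Moreover, $k_x$ is offered, and so $x\in J$, if and only if $x\in I\setminus A$.

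Let $x\in E^S$. Then $k_x$ is offered if and only if $x\in I$. If $x\in I$, then $g_x$ holds $k_x$, so $x\notin A$ and $x\in J$. If $x\notin I$, then the three statements ``$x$ is offered'', ``$x\in A$'', and ``$x\in J$'' are equivalent.

Set $Y=\widehat I$. The two cases show that $A_f\subseteq Y$ and that $J=\widehat{Y\setminus A_f}$. They also show that every upstream contract in $Y$ is offered, and that every downstream contract in $Y$ is in $A$ or is not offered. So $Y$ is contained in the menu $M_f$ of part 2 of Lemma \ref{lem:menus}. Thus $A_f$ is a local optimum in $Y$, which proves the claim.

\medskip\noindent\emph{Claim 2: If $J\subseteq S$, then $N$ selects nothing at $S$. Otherwise it selects exactly one element at $S$, and this element lies in $J\setminus S$.}

Let $\lambda=(S,x)$. The contract $q_\lambda$ is offered if and only if $J\setminus S$ has an element smaller than $x$, and $w_\lambda$ is offered if and only if $x\in J$. Also, $\alpha_\lambda\in N$ if and only if $y_\lambda\notin A$, and $\beta_\lambda\in N$ if and only if $p_\lambda\notin A$. Dropping the subscript, Example \ref{ex:lock} leaves these possibilities:
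\[
\begin{array}{l|l|l}
\text{offered} & \text{held} & N\cap\{\alpha,\beta\}\\ \hline
p,y & \{p,y\} & \emptyset\\
p,q,y & \{p,q\} & \{\alpha\}\\
p,w,y & \{w,y\} & \{\beta\}\\
p,q,w,y & \{p,q\}\text{ or }\{w,y\} & \{\alpha\}\text{ or }\{\beta\}
\end{array}
\]
Thus $\beta_{(S,x)}\in N$ only if $x\in J\setminus S$. This settles the case $J\subseteq S$.

Otherwise, the third row applies to the least element of $J\setminus S$. So there is a largest $x\notin S$ with $\beta_{(S,x)}\in N$, and it lies in $J$. For each $x'>x$ outside $S$, the contract $q_{(S,x')}$ is offered and $\beta_{(S,x')}\notin N$, so $\alpha_{(S,x')}\in N$. Hence $x$ is selected. No larger element is selected, by the choice of $x$. No smaller element is selected, because $\alpha_{(S,x)}\notin N$. This proves the claim.

\medskip
By Claim 2, the sequences supported by $N$ are exactly the initial segments of one ordering $\pi^*$ of $J$. Since $i_x\notin A$ if and only if $N$ disables $i_x$, part 1 of Lemma \ref{lem:strategy} gives $I=I(\pi^*)$. Part 2 of that lemma now gives $(I,J)\notin\mathcal L$, contradicting Claim 1.\qed

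\subsection{Proof of Proposition \ref{prop:seller}}

A firm with a fully substitutable selection is forward substitutable. Conversely, let $\Gamma$ be as in Definition \ref{def:forward} for a terminal seller with choice function $C$. For such a firm the definition reads:
\begin{equation}\label{eq:P}
\text{if }A\in\Gamma(Y)\text{ and }Y'\subseteq Y,\text{ then some }A'\in\Gamma(Y')\text{ contains }A\cap Y'.
\end{equation}
Taking $Y'\subseteq A$ shows that $C(Y')=Y'$ for every subset $Y'$ of a member of any $\Gamma(Y)$. Hence no such member can be a subset of a menu and strictly contain a local optimum in that menu. In particular, distinct members of $\Gamma(Y)$ are incomparable, and \eqref{eq:P} gives
\begin{equation}\label{eq:Q}
\text{if }A\in\Gamma(Y)\text{ and }A\subseteq Y'\subseteq Y,\text{ then }A\in\Gamma(Y').
\end{equation}

Suppose that some $\Gamma(Y)$ has distinct members $A$ and $B$, and take $Y$ minimal with this property. Pick $x\in B\setminus A$. The family $\Gamma(A\cup\{x\})$ contains $A$ by \eqref{eq:Q}, and it contains a set that includes $x$ by \eqref{eq:P}. By minimality, $Y=A\cup\{x\}$. As $A$ is a local optimum in $Y$, we have $x\notin C(Y)$, and IRC gives $C(Y)=C(A)=A$. By symmetry $C(Y)=B$, a contradiction.

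So $\Gamma(Y)=\{\widetilde C(Y)\}$ for some choice function $\widetilde C$. It is substitutable by \eqref{eq:P} and satisfies IRC by \eqref{eq:Q}.\qed

\subsection{Proof of Theorem \ref{thm:brouwer}}

For $u,v\in[0,1]^X$ and $t\in(0,1)$, let
\[
O(t)=\{x:u_x<t\},\qquad Z(t)=\{x:v_x>t\},\qquad M_f(t)=O(t)_f^B\cup Z(t)_f^S .
\]
So $x$ enters its buyer's menu at time $u_x$ and leaves its seller's menu at time $v_x$. Each firm $f$ will specify $v'_x\in[0,1]$ for its upstream contracts and $u'_x\in[0,1]$ for its downstream contracts. Put
\[
R_f(t)=\{x\in X_f^B:v'_x<t\}\cup\{x\in X_f^S:u'_x>t\}.
\]
We shall arrange the following:
\begin{quote}
$(\ast)$ For all but finitely many $t$, we have $R_f(t)\subseteq M_f(t)$, and $M_f(t)\setminus R_f(t)$ is a local optimum of $f$ in $M_f(t)$.
\end{quote}
Below, $t$ differs from all coordinates of $u,v,u',v'$.

\medskip\noindent\emph{Firms with a fully substitutable selection $\widetilde C$.} For upstream $x$, consider the statement that $\widetilde C$ rejects $x$ from $M_f(t)$. For downstream $x$, consider the negation of this statement. By full substitutability, each is a monotone Boolean function of the events $u_z<t$ for $z\in X_f^B$ and $v_z<t$ for $z\in X_f^S$. Write this function using ``and'', ``or'', ``true'', and ``false''. Replace these by $\max$, $\min$, $0$, and $1$, and replace each event by the corresponding coordinate. We obtain a continuous function of $(u,v)$ that is less than $t$ exactly when the statement holds. Take it to be $v'_x$ or $u'_x$, respectively. Then $R_f(t)=M_f(t)\setminus\widetilde C(M_f(t))$, so $(\ast)$ holds.

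\medskip\noindent\emph{Extended lock-in buyers.} Give each such buyer an extra variable $\delta\in[-1,1]$, and write $\delta^\pm=\max(\pm\delta,0)$. Let $m=\max(u_p,u_q,u_y)$, and define
\begin{align*}
v'_x&=1-\delta^+\bigl(1-\max(u_x,m)\bigr) &&\text{for }x\in\{w,y\},\\
v'_x&=1-\delta^-\bigl(1-\max(u_x,u_w)\bigr) &&\text{for }x\in\{p,q\},\\
\delta'&=\max\bigl(-1,\min(1,\delta+u_w-m)\bigr).
\end{align*}
We check that $(\ast)$ holds whenever $\delta'=\delta$. All four numbers $v'_x$ are at least $\min(m,u_w)$. Before that time nothing is rejected, and the menu is a proper subset of $\{p,q,y\}$, so it is its own local optimum. For later times there are three cases.
\begin{itemize}
\item If $m<u_w$, then $\delta=1$. The buyer rejects $y$ from time $m$ and $w$ from time $u_w$. It holds $\{p,q\}$.
\item If $m>u_w$, then $\delta=-1$. After time $u_w$, the buyer rejects exactly those of $p$ and $q$ that are in its menu. It holds $M_f(t)\cap\{w,y\}$.
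\item If $m=u_w$, then the menu is full after time $m$. We have $v'_w=v'_y$ and $v'_p=v'_q$, and at least one of these two values equals $1$. So the buyer holds the full set, $\{p,q\}$, or $\{w,y\}$.
\end{itemize}
In each case it holds a local optimum.

\medskip\noindent\emph{Extended lock-in sellers.} Use the same formulas with $1-v_x$ in place of $u_x$, and let $u'_x$ be one minus the value that they give for $x$. The seller's menu and rejected set at time $t$ are those of the corresponding buyer at time $1-t$. So $(\ast)$ again holds whenever $\delta'=\delta$.

\medskip
Every $u'_x$ has now been specified by $s(x)$ and every $v'_x$ by $b(x)$. If there are $k$ extended lock-in agents, we have a continuous map of $[0,1]^X\times[0,1]^X\times[-1,1]^k$ to itself. By Brouwer's theorem it has a fixed point. At this point $(\ast)$ holds for all firms. Choose $t\in(0,1)$ outside the finitely many exceptional values and different from all coordinates of $u$ and $v$. Since $u'=u$ and $v'=v$, the sets $O(t)$, $Z(t)$, and $R_f(t)$ satisfy \eqref{eq:fix}. By part 1 of Lemma \ref{lem:menus}, $O(t)\cap Z(t)$ is trail-stable.\qed

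\end{document}
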